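\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title{Gauged Hopfions: energy bound, existence and flux quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the static solitons of the 3+1 dimensional Faddeev-Skyrme-Maxwell model analytically, without any symmetry assumption. We determine the least energy in the sector of Hopf charge $Q$ up to an absolute factor, for all values of $Q$, of the gauge coupling $g$ and of the mass parameter. The Vakulenko-Kapitanski bound is found to fail for every $g>0$. At large charge its exponent $3/4$ is replaced by $1/2$ in the massless model and by $2/3$ in the presence of the double vacuum potential. We prove that global minimizers exist for infinitely many charges at every coupling, and for unit charge in the weakly coupled massless model. At strong coupling the magnetic field of any finite energy solution consists of two exactly quantized fluxes, whose linking is fixed by $Q$, and a remainder of order $e^{-\sqrt2 g}$. Without the potential the masses decrease as $1/g$, with a coefficient given by a perfect conductor problem.
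\end{abstract}

\section{Introduction}

Much of what is known about topological solitons rests on inequalities between the energy of a field and its topological charge. Such a bound protects a soliton from collapse, and the rate at which it grows with the charge governs the formation of bound states.

The Hopfions of the Faddeev-Skyrme model \cite{FN} are a striking example. Their energy obeys the Vakulenko-Kapitanski bound $E\ge c|Q|^{3/4}$ \cite{VK}. Lin and Yang showed that this exponent is optimal and deduced that minimizers exist for infinitely many charges, including $Q=\pm1$ \cite{LY,LY2}. Bounds which include a potential were obtained by Harland \cite{Harland}, and on the three-sphere the unit charge minimizer has recently been identified for a range of radii \cite{GLZ,WZ}.

Far less is known when the unbroken $U(1)$ symmetry is gauged. In the plane, the flux of a gauged baby Skyrmion was observed to approach a quantized value at strong coupling \cite{GPS}, and an exact formula for it is available in the BPS submodel \cite{ANSW}. In three dimensions Shnir and Zhilin \cite{SZ} constructed numerically the axially symmetric gauged Hopfions of charges $Q=1,2$. These become lighter as the gauge coupling $g$ grows, and they develop two fluxes close to multiples of $2\pi$. Samoilenka and Shnir \cite{SS} extended the simulations to $Q\le8$ without symmetry. They also explained the quantization heuristically, by a London equation with penetration depth $1/(\sqrt2 g)$.

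The topological bound was left as an open question in \cite{SZ}. The difficulty is that the Maxwell field has no topology of its own, yet it can absorb that of the scalar field \cite{PV,RV}. In the related model with a supercurrent coupling, the infimum of the energy is actually zero in every sector \cite{Speight}. To our knowledge, no lower bound in terms of $Q$, existence theorem or proof of flux quantization has been given for the Faddeev-Skyrme-Maxwell system.

In this Letter we supply all three. We show that the least energy at charge $Q$ lies between two absolute multiples of
\be\label{Lambda}
\Lambda(Q)=\min\left\{(1+\mu)^{1/2}|Q|^{3/4},\ \ \frac{|Q|^{1/2}}{g}+\frac{\mu^{1/3}|Q|^{2/3}}{g^{4/3}}\right\},
\ee
where $\mu$ is the mass parameter. From this we derive the existence of gauged Hopfions of arbitrarily large charge. Further, we prove that the fluxes are quantized with exponential accuracy, and we find the strong coupling asymptotics of the masses, uniformly in $Q$.

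\section{The model}

We consider the static, purely magnetic configurations of the model of \cite{SZ}. With the Skyrme constant scaled to one and the overall factor $1/(32\pi^2\sqrt2)$ omitted, the total energy is
\be\label{energy}
E=\int_{\mathbb R^3}\Big[(D_i\phi)^2+\tfrac12(\phi\cdot D_i\phi\times D_j\phi)^2+\tfrac12B^2+\mu^2\big(1-(\phi^3)^2\big)\Big],
\ee
where $\phi\in S^2$, $D_i\phi=\partial_i\phi+gA_i\,\phi\times\phi_\infty$, $\phi_\infty=(0,0,1)$, $g>0$ and $\mu\ge0$. We identify one-forms and two-forms with vector fields and set
\[
a=gA,\quad b=\curl a,\quad \gamma=\sqrt2\,g,\quad \phi^1+i\phi^2=\sin f\,e^{i\chi},\quad t=\phi^3=\cos f,\quad w=\tfrac12(1-t).
\]
Where $|t|<1$ we put $v=\nabla\chi-a$, and elsewhere $v=0$. In terms of the gauge invariant fields
\[
J=(1-t^2)v,\qquad \Omega=v\times\nabla t,
\]
the sigma model, Skyrme and Maxwell terms are
\[
E_2=\int|\nabla f|^2+(1-t^2)|v|^2,\qquad E_4=\int|\Omega|^2,\qquad E_M=\gamma^{-2}\int|b|^2 .
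\]
Note that $v\cdot\Omega=0$, $|J|\le|D\phi|$ and $|\Omega|\le\frac12|D\phi|^2$.

The configuration space $\mathcal C$ consists of the pairs $(\phi,a)$ with $a\in L^2_\loc$, $w\in L^3$ and $E<\infty$, such that $\phi$ is the Hopf projection of a map $u=(z_1,z_2)\in H^1_\loc(\mathbb R^3,S^3)$:
\[
\phi^1+i\phi^2=2\bar z_1z_2,\qquad w=|z_2|^2 .
\]
It contains every smooth finite energy configuration which tends to $\phi_\infty$. Indeed, a smooth map on $\mathbb R^3$ can be lifted, and $\nabla f\in L^2$ then implies $f\in L^6$.

We shall use the helicity pairing $H(X,Y)=\int Y\cdot\curl(-\Delta)^{-1}X$. It is symmetric, and for two flux tubes it equals the product of the fluxes and the linking number \cite{Moffatt}. The sharp inequalities of \cite{Lieb} read
\[
\|F\|_6\le S\|\nabla F\|_2,\qquad \|(-\Delta)^{-1/4}F\|_2^2\le(2\pi^2)^{-1/3}\|F\|_{3/2}^2,\qquad S^2=\tfrac13(2/\pi)^{4/3}.
\]
Since the Fourier multiplier of $H$ has norm $1/|\xi|$, they give
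\be\label{HLS}
|H(X,Y)|\le(2\pi^2)^{-1/3}\|X\|_{3/2}\|Y\|_{3/2},\qquad |H(X,Y)|\le S\|X\|_{6/5}\|Y\|_2 .
\ee
They also give $\|w\|_3=\|\sin(f/2)\|_6^2\le S^2E_2/4$.

Our main tool is a family of gauge invariant fields, modelled on the topological densities of the planar theories \cite{Schroers,ANSW}. For a continuous piecewise $C^1$ function $h$ on $[-1,1]$ let
\be\label{G}
G_h=h'(t)\,\Omega+h(t)\,b,\qquad\text{so that}\qquad |G_h|^2\le(h'^2+\gamma^2h^2)\big(|\Omega|^2+\gamma^{-2}|b|^2\big).
\ee
This is unambiguous, because $\Omega$ vanishes almost everywhere on each level set of $t$. Let $\lambda={\rm Im}(\bar z_1\nabla z_1+\bar z_2\nabla z_2)$ be the pull-back of the contact form $\vartheta$ of $S^3$, and put $\alpha=wa-\lambda$. Then
\be\label{curls}
\curl\alpha=G_w=wb-\tfrac12\Omega,\qquad \curl\big(\eta(t)v\big)=-G_\eta\quad\text{if }\eta(\pm1)=0 .
\ee
For smooth data these identities follow from $\curl\lambda=\frac12\nabla\chi\times\nabla t$ and the product rule. They persist in $\mathcal C$ by mollification of $u$ and $a$, since $\lambda$ and $\eta(t)\nabla\chi$ are pull-backs of smooth one-forms. A piecewise $C^1$ function $\eta$ is reached by dominated convergence, using $|\eta v|\le\|\eta'\|_\infty|J|$. In particular, every $G_h$ is divergence free.

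The transformations $z_j\to e^{i\xi_j}z_j$, $a\to a+\nabla(\xi_2-\xi_1)$, with $\xi_j\in H^1_\loc$, shift $\alpha$ by $-\nabla\xi_1$. We have $b\in L^2$ and $G_w\in L^{6/5}\cap L^2$, so we can impose the Coulomb gauge
\be\label{Coulomb}
\dv a=\dv\alpha=0,\qquad a\in L^6,\quad\nabla a\in L^2,\quad\alpha\in H^1 .
\ee
Since $|\nabla w|\le\sqrt w\,|\nabla f|$, H\"older's inequality then yields
\be\label{lambda}
\lambda=wa-\alpha\in L^2\cap L^6,\qquad \curl\lambda=\tfrac12\Omega+\nabla w\times a\in L^{6/5}\cap L^{3/2}.
\ee
All the norms in \eqref{Coulomb} and \eqref{lambda} are bounded in terms of $E$ and $g$. In this gauge we define the charge by the Whitehead integral
\be\label{Q}
Q=\frac1{4\pi^2}\int\lambda\cdot\curl\lambda .
\ee
For a smooth configuration with $\phi=\phi_\infty$ outside a ball, this is the usual Hopf invariant of $\phi$.

\begin{lemma}
The charge $Q$ is an integer. If $h(-1)=k(1)=1$ and $h(1)=k(-1)=0$, then
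\be\label{link}
H(G_h,G_k)=-4\pi^2Q-\int h(t)k(t)\,v\cdot b .
\ee
In particular, $Q$ depends neither on the gauge nor on the lift $u$.
\end{lemma}

\begin{proof}
By density, $\int X\cdot\curl Y=\int Y\cdot\curl X$ whenever $X\in L^6$, $\nabla X\in L^2$, $Y\in L^2$ and $\curl Y\in L^{6/5}$. The same is true if $X\in H^1$ and $Y,\curl Y\in L^2$. Hence
\[
4\pi^2Q=\int\alpha\cdot G_w-2wa\cdot G_w+w^2a\cdot b,\qquad
H(G_w,G_{1-w})=\int\alpha\cdot(b-G_w)=\int(a-\alpha)\cdot G_w .
\]
The sum of these two expressions is
\[
\int t\,a\cdot G_w+w^2a\cdot b=\tfrac14\int a\cdot G_{1-t^2}=-\tfrac14\int a\cdot\curl J=-\tfrac14\int J\cdot b .
\]
This proves \eqref{link} for $h=w$, $k=1-w$. In general, $G_h$ and $G_k$ have the potentials
\be\label{pot}
\alpha_h=\alpha-(h-w)v\in L^2,\qquad \tilde\alpha_k=a-\alpha-(k-1+w)v .
\ee
Using $v\cdot\Omega=0$, we obtain
\[
H(G_h,G_k)=\int\alpha_h\cdot G_k=H(G_w,G_{1-w})-\int\big[(k-1+w)w+(h-w)k\big]v\cdot b .
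\]
The bracket equals $hk-\frac14(1-t^2)$, and \eqref{link} follows.

For integrality we adapt the area formula method known from the Skyrme model \cite{EM}. Let $\beta$ be a smooth one-form on $S^3$ and let $Y=u^*\beta\in L^2_\loc$. Every two-form on $S^3$ can be written as $\vartheta\wedge\beta'+F\,d\vartheta$, so
\[
|\curl Y|\le C\big(|\lambda||\nabla u|+|\curl\lambda|\big)\in L^{3/2}_\loc .
\]
For $X\in H^1_\loc$, mollification of $X$ therefore gives $\dv(X\times Y)=Y\cdot\curl X-X\cdot\curl Y$. We apply this to the pairs $(a,wY)$ and $(\alpha,Y)$, noting that $wY$ is also a pull-back. Subtraction gives
\[
\dv(\lambda\times Y)=Y\cdot\curl\lambda-\lambda\cdot\curl Y=u^*d(\vartheta\wedge\beta).
\]
The right side is a bounded multiple of $\lambda\cdot\curl\lambda$, so it is integrable. From $|Y|\le C(|\lambda|+|D\phi|+|a|)$ we have $\|Y\|_{L^2(|x|<2R)}=O(R)$. Testing with a cut-off function at radius $R$ produces an error $O(\|\lambda\|_{L^2(|x|>R)})$, and hence $\int u^*d(\vartheta\wedge\beta)=0$.

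By the area formula for Sobolev maps \cite{Hajlasz}, the signed number of preimages $N$ is an integrable integer valued function on $S^3$ with
\[
\int u^*(F\,\vartheta\wedge d\vartheta)=\int_{S^3}FN\,\vartheta\wedge d\vartheta
\]
for all continuous $F$. Thus $\int_{S^3} N\,d(\vartheta\wedge\beta)=0$ for all $\beta$. This means that $N$ is annihilated, as a distribution, by the two invariant vector fields which span $\ker\vartheta$. It is then annihilated by their commutator as well, so it is constant. Since $\int_{S^3}\vartheta\wedge d\vartheta=4\pi^2$, we get $Q=N$.
\end{proof}

Note that for $hk=0$ the last term of \eqref{link} drops out. The charge is then the linking of two fields with disjoint supports, and all our results are based on this observation.

\section{Analytical results}

Let $M(Q)$ be the infimum of \eqref{energy} over the configurations in $\mathcal C$ of charge $Q\ne0$. Spatial reflection shows that $M(-Q)=M(Q)$. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

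We begin with the dependence of the energy on the charge and on the couplings.

\begin{theorem}\label{T1}
For all $Q\ne0$, $g>0$ and $\mu\ge0$,
\[
c\,\Lambda(Q)\le M(Q)\le C\Lambda(Q).
\]
The upper bound is realized by smooth configurations which coincide with the vacuum outside a ball.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $\ell^3$ be the volume of the region $\{t\le\frac12\}$. Take a Lipschitz function $\zeta(t)$ which equals $1$ for $t\le\frac12$ and $0$ for $t\ge\frac34$. The Sobolev inequalities give
\[
\ell^{1/2}\le\|\zeta\|_6\le C\|\nabla\zeta\|_2\le CE^{1/2},\qquad
\ell^2\le\|\zeta\|_{3/2}\le C\|\nabla\zeta\|_1\le CE/\mu .
\]
In the last step we used the Cauchy-Schwarz inequality and the fact that $\{|t|\le\frac34\}$ has volume at most $CE/\mu^2$. Hence
\be\label{ell}
\ell\le C\min\{E,(E/\mu)^{1/2}\}.
\ee
Let $\hat\Omega$ be the restriction of $\Omega$ to $\{|t|\le\frac12\}$. The same volume estimate, together with $\|\Omega\|_1\le E/2$, shows that $\|\hat\Omega\|_1\le CE/(1+\mu)$.

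Now choose $h(t)=\min\{1,\max\{0,-2t\}\}$ and $k(t)=h(-t)$ in \eqref{link}. We estimate the helicity by \eqref{HLS}, as is done in the ungauged case in \cite{Harland}. Since $\|hb\|_{6/5}\le\ell\|b\|_2$,
\[
|Q|\le C\big(\|\hat\Omega\|_{3/2}^2+\|\hat\Omega\|_{6/5}\|b\|_2+\ell\|b\|_2^2\big).
\]
Put $U=(1+\mu)^{-2/3}E^{4/3}$ and $V=g^2E\ell$. By interpolation between $L^1$ and $L^2$, the first term is at most $CU$ and the second is at most $CgU$. The third term is at most $2V$. Since $\|\hat\Omega\|_{6/5}\le\ell\|\Omega\|_2$, the second term is also at most $CV/g$, and hence at most $C\sqrt{UV}$. Therefore $|Q|\le C\max\{U,V\}$.

If $U\ge V$, then $E\ge c(1+\mu)^{1/2}|Q|^{3/4}$. If $V\ge U$, then \eqref{ell} gives both $E\ge c|Q|^{1/2}/g$ and $E\ge c\mu^{1/3}|Q|^{2/3}g^{-4/3}$. In either case $E\ge c\Lambda(Q)$.

\emph{Upper bound.} Every positive integer is a sum of four squares. For configurations with disjoint supports the energies and the charges add, and $\Lambda$ increases with $|Q|$. So it is enough to treat $Q=n^2$. Fix a smooth map $\phi_0$ of charge one, with angles $f_0,\chi_0$, which equals $\phi_\infty$ outside the unit ball. Its composition with a map $S^2\to S^2$ of degree $n$ has charge $n^2$.

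The first trial field is the ungauged one of \cite{Riviere,LY}. Choose $n$ disjoint discs of radius $c/\sqrt n$ on $S^2$, away from $\phi_\infty$. Wrap each disc once around the sphere and send the rest to $\phi_\infty$. The resulting map has degree $n$ and Lipschitz constant $C\sqrt n$. Composing it with $\phi_0$, setting $a=0$ and dilating by a factor $L$, we get
\[
E\le C(nL+n^2/L+\mu^2L^3).
\]
For $L^2=n/(1+\mu)$ this gives the first entry of \eqref{Lambda}.

The second trial field stores the charge in the magnetic field. Let $0<d\le1$ and divide $[\pi/3,2\pi/3]$ into $\lceil1/d\rceil$ equal open intervals. One of them, $I$, has a preimage under $f_0$ of volume at most $Cd$. Let $F$ be a smooth function which equals $0$ below $I$ and $\pi$ above $I$, with $0\le F'\le C/d$. Fix a smooth function $\zeta$ which equals $1$ on $[\pi/3,2\pi/3]$ and vanishes near $0$ and $\pi$, and set
\be\label{trial}
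f=F(f_0),\qquad\chi=n\chi_0,\qquad a=n\,\zeta(f_0)\nabla\chi_0 .
\ee
(Potentials of a similar form serve as numerical input in \cite{SS}.) This configuration is smooth and has charge $n^2$. Moreover $v=0$ wherever $|t|<1$, so $J=\Omega=0$. After dilation by $L$, with $d=1/(1+\mu L)$,
\[
E\le C\Big(\frac Ld+\mu^2L^3d+\frac{n^2}{g^2L}\Big)\le C\Big(L+\mu L^2+\frac{n^2}{g^2L}\Big).
\]
The choice $L=\min\{n/g,\,(n^2/g^2\mu)^{1/3}\}$ gives the second entry of \eqref{Lambda}.
\end{proof}

Thus the topology does keep the energy away from zero, but $M(Q)/|Q|^{3/4}\to0$ as $|Q|\to\infty$, however weak the gauge coupling is. For $\mu=0$ the crossover from the $3/4$ law to the square root law takes place at $|Q|\sim g^{-4}$. For $\mu>0$ the growth is eventually $|Q|^{2/3}$, because the region $\phi^3=-1$ which holds the flux is bounded by a domain wall.

Next we turn to the existence of solutions. As in \cite{LY}, the idea is that sublinear growth prevents a large charge from dispersing into small ones.

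\begin{theorem}\label{T2}
{\rm(i)} For every $g>0$, $\mu\ge0$ and $Q\ge1$ there is a charge $P$ with $cQ\le P\le CQ$ for which $M(P)$ is attained in $\mathcal C$.

{\rm(ii)} If $\mu=0$ and $0<g\le1/10$, then $M(\pm1)$ is attained in $\mathcal C$.
\end{theorem}

\begin{proof}
We first show by concentration-compactness \cite{Lions} that for every $Q\neq0$ there are finitely many nonzero charges $P_i$ such that
\be\label{split}
Q=\sum P_i,\qquad \sum M(P_i)\le M(Q),\qquad\text{each $M(P_i)$ is attained}.
\ee
In this step the constants may depend on $Q$, $g$ and $\mu$.

Take a minimizing sequence $(u_n,a_n)$ in the Coulomb gauge. The pair $F_n=(\alpha_n,w_n^{3/2})$ is bounded in $H^1(\mathbb R^3)$. Tile space by unit cubes, and call a cube $K$ light if $\|F_n\|^2_{H^1(K)}<\delta$ and heavy otherwise. Let $W_n$ be the union of the light cubes. Summing the Sobolev inequality over them gives
\[
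\int_{W_n}|\alpha_n|^3\le C\delta^{1/2},\qquad\int_{W_n}w_n^6\le C\delta .
\]
By \eqref{lambda}, $\|\lambda_n\|_{L^3(W_n)}\le C\delta^{1/6}$ for $\delta\le1$, while $\curl\lambda_n$ is bounded in $L^{3/2}$. We fix $\delta$ so small that $W_n$ contributes less than $1/4$ in absolute value to the charge \eqref{Q}, even with the integrand replaced by its modulus.

There are at most $C/\delta$ heavy cubes. Along a subsequence they lie within a fixed distance $R_0$ of points $x_n^1,\dots,x_n^r$, whose mutual distances diverge. Translate $x_n^j$ to the origin. Since $|\nabla u|\le C(|\lambda|+|D\phi|+|a|)$, we may assume that $u_n,a_n,\alpha_n$ converge weakly in $H^1_\loc$, almost everywhere, and strongly in $L^3_\loc$. The relation $\alpha=wa-\lambda$, the conditions \eqref{Coulomb} and $w\in L^3$ pass to the limit. The fields
\[
D\phi_n,\qquad b_n,\qquad \Omega_n=2w_nb_n-2\curl\alpha_n
\]
converge weakly in $L^2$ to the corresponding fields of the limit. So the $j$-th limit belongs to $\mathcal C$ and, by the Lemma, has an integer charge $Q_j$. Lower semicontinuity on disjoint balls shows that the energies $E^{(j)}$ of the limits satisfy $\sum E^{(j)}\le M(Q)$.

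Further, $\lambda_n$ converges strongly in $L^3_\loc$ and $\curl\lambda_n$ weakly in $L^{3/2}$. Hence the charge in any fixed ball converges. Choose $R>R_0$ so large that the $r$ limits together have a charge of absolute value less than $1/4$ outside their balls of radius $R$. Then $|Q-\sum Q_j|\le1/2$, which forces $Q=\sum Q_j$.

If only one $Q_j$ is nonzero, the corresponding limit attains $M(Q)$. Otherwise each nonzero $Q_j$ has $M(Q_j)\le M(Q)-c\Lambda(1)$ by Theorem \ref{T1}, and we repeat the argument for each of them. The process stops after finitely many steps, and \eqref{split} follows.

(i) Let $P=\max|P_i|$. By Theorem \ref{T1}, $\sum\Lambda(P_i)\le C_0\Lambda(Q)$ with an absolute constant $C_0\ge1$. For $x>0$ the function $\Lambda(x)/x^{1/2}$ is nondecreasing and $\Lambda(x)/x^{3/4}$ is nonincreasing. The first property gives $P\le C_0^2Q$. The second gives $\Lambda(P_i)\ge\Lambda(P)|P_i|/P$, so for $P<Q$
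\[
\frac QP\,\Lambda(P)\le C_0\Lambda(Q)\le C_0\Big(\frac QP\Big)^{3/4}\Lambda(P).
\]
Hence $P\ge C_0^{-4}Q$.

(ii) Here we need explicit constants. For $h=w$, $k=1-w$, the identity \eqref{link} reads
\[
16\pi^2Q=H(\Omega,\Omega)+2H(\Omega,tb)-4H\big(wb,(1-w)b\big)-\int J\cdot b .
\]
Using \eqref{HLS}, $\|\Omega\|_1\le E_2/2$ and $\|w\|_3\le S^2E_2/4$, we find
\[
16\pi^2|Q|\le\frac{(E_2E_4/2)^{2/3}}{(2\pi^2)^{1/3}}+2S\gamma\Big(\frac{E_2}2\Big)^{2/3}E_4^{1/6}E_M^{1/2}+S^3\gamma^2E_2E_M+\gamma(E_2E_M)^{1/2}.
\]
We maximize each term separately under the constraint $E_2+E_4+E_M=E$. For the second term the maximum is at $(E_2,E_4,E_M)=(\frac12,\frac18,\frac38)E$. As $S<0.4273$, the result is
\be\label{explicit}
16\pi^2|Q|\le(0.093+0.21g)E^{4/3}+0.04g^2E^2+0.71gE .
\ee
For $g\le1/10$ and $E\le32\pi^2$, the right side is at most
\[
32\pi^2\,(0.114\cdot6.82+0.127+0.071)<32\pi^2 .
\]
So every configuration with $|Q|\ge2$ has $E>32\pi^2$.

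On the other hand, take $a=0$ and the Hopf map composed with the inverse stereographic projection (cf.\ \cite{Ward}). It has $|Q|=1$, $|\nabla\phi|^2=32(1+|x|^2)^{-2}$ and $|\Omega|^2=256(1+|x|^2)^{-4}$, whence $M(1)\le64\pi^2$. If $M(\pm1)$ were not attained, the decomposition \eqref{split} of $Q=1$ would contain at least two terms with $|P_i|\ge2$. Their energies would add up to more than $64\pi^2$, a contradiction.
\end{proof}

Let us now consider the magnetic field. We denote the part of the energy density which involves the gauge field by
\[
\rho=(1-t^2)|v|^2+|\Omega|^2+\gamma^{-2}|b|^2 .
\]
We also write $\nabla\theta_j={\rm Im}(\bar z_j\nabla z_j)/|z_j|^2$ for the gradients of the phases of $z_1$ and $z_2$.

\begin{theorem}\label{T3}
Let $(\phi,a)\in\mathcal C$, with $Q\neq0$, be a minimizer or any smooth solution of the Maxwell equation. Then for $0<s<1$
\be\label{Meissner}
\int_{\{|t|\le s\}}\rho\ \le\ e^{-2\sqrt2\,g(1-s)}\,E .
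\ee
If $g>1/\sqrt2$, there are divergence free fields $b_-$ and $b_+$, which vanish outside $\{t<0\}$ and $\{t>0\}$ respectively, with the following properties.
\begin{itemize}
\item[{\rm(a)}] The field $b_-$ has a potential equal to $-\nabla\theta_1$ on $\{t\ge0\}$, and $b_+$ has a potential equal to $\nabla\theta_2$ on $\{t\le0\}$.
\item[{\rm(b)}] $H(b_-,b_+)=-4\pi^2Q$.
\item[{\rm(c)}] $\|b-b_--b_+\|_2\le2e^{1-\sqrt2g}\,g\sqrt E$.
\item[{\rm(d)}] For a minimizer, $c\,g\sqrt E\le\|b_\pm\|_2\le2g\sqrt E$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\eta(\pm1)=0$ and consider the variation $a\to a+\epsilon\eta(t)v$. It multiplies $v$ and $\Omega$ by $1-\epsilon\eta$ and replaces $b$ by $b-\epsilon G_\eta$. Stationarity of the energy gives
\be\label{virial}
\int\eta(t)\rho=-\gamma^{-2}\int\eta'(t)\,b\cdot\Omega .
\ee
For a minimizer this variation is admissible, because by \eqref{link} the integer $Q$ is continuous in $\epsilon$. For a smooth solution we first take $\eta$ smooth and cut the variation off at radius $R$. The cut-off adds a term $O(R^{-1}\|b\|_2\|J\|_2)$, which disappears as $R\to\infty$. Then \eqref{virial} extends to piecewise $C^1$ functions by dominated convergence.

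Since $|b\cdot\Omega|\le\gamma\rho/2$, we obtain $2\gamma\int\eta\rho\le\int|\eta'|\rho$. Following Agmon's method \cite{Agmon}, but with a weight on the target sphere, we choose
\[
\eta(t)=\exp\big[2\gamma\big(1-\max\{|t|,s\}\big)\big]-1 .
\]
For $|t|>s$ we have $|\eta'|=2\gamma(\eta+1)$, while the region $|t|\le s$ does not contribute to the right side of \eqref{virial}. Hence
\[
\big(e^{2\gamma(1-s)}-1\big)\int_{\{|t|\le s\}}\rho\le\int_{\{|t|>s\}}\rho ,
\]
which implies \eqref{Meissner}.

Now let $\gamma>1$, $h(t)=\min\{1,\max\{0,-\gamma t\}\}$ and $k(t)=h(-t)$. Define $b_-=G_h$ and $b_+=G_k$. We have $\lambda=(1-w)\nabla\theta_1+w\nabla\theta_2$ and $\nabla\chi=\nabla\theta_2-\nabla\theta_1$. So the potentials \eqref{pot} reduce to $\alpha_h=-\nabla\theta_1$ where $h=0$ and to $\tilde\alpha_k=\nabla\theta_2$ where $k=0$. This is (a), and (b) is the identity \eqref{link} with $hk=0$.

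The remainder $b-b_--b_+=G_{1-h-k}$ vanishes for $|t|>1/\gamma$, and by \eqref{G} its square is at most $2\gamma^2\rho$. Thus (c) follows from \eqref{Meissner} with $s=1/\gamma$. The upper bound in (d) also follows from \eqref{G}.

Finally, let $x=|Q|^{1/2}/g$. A minimizer has $E\le C(x+\mu^{1/3}x^{4/3})$. Using the first bound in \eqref{ell} if $\mu x\le1$, and the second otherwise, we get $E\ell\le Cx^2$. By (b) and \eqref{HLS}, $|Q|\le C\ell\|b_-\|_2\|b_+\|_2$. Hence $\|b_-\|_2\|b_+\|_2\ge cg^2E$, which together with the upper bound proves (d).
\end{proof}

For smooth fields, (a) says that the flux of $b_\pm$ through any closed curve outside its support is $2\pi$ times a winding number. By (c) and (d), the magnetic field of a minimizer agrees with these two quantized fluxes up to a relative error $Ce^{-\sqrt2g}$, uniformly in $Q$ and $\mu$. For the axially symmetric solitons ${\cal A}_{m,n}$ of \cite{SZ}, the phase $\theta_1$ winds $n$ times around the position curve and $\theta_2$ winds $m$ times along it. The two fluxes are then $2\pi n$ and $2\pi m$ up to sign, and (b) becomes $Q=mn$. Note that the rate $\sqrt2g$ is the inverse of the penetration depth proposed in \cite{SS}, although in \eqref{Meissner} the depth is measured in the variable $\phi^3$ and not in space.

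The identity \eqref{virial} also explains why the solitons become lighter. If $b=0$, the choice $\eta=1-t^2$ gives $J=\Omega=0$, and then $Q=0$ by \eqref{link}. So every minimizer has $b\ne0$. Keeping $(\phi,a)$ fixed, we see that whenever $M(Q)$ is attained at some coupling, it is strictly smaller at every larger coupling.

In the strong coupling regime we can say more. The estimate \eqref{Meissner} suggests that the region $|t|<1$ turns into a perfect conductor, as in the trial field \eqref{trial}. Accordingly, for $\mu=0$ we define the $g$-independent quantity
\[
M_\infty(Q)=\inf\big\{\sqrt2\,\|\nabla f\|_2\|b\|_2:\ (\phi,a)\in\mathcal C\text{ has charge $Q$ and }J=0\big\}.
\]

\begin{theorem}\label{T4}
If $\mu=0$ and $g>\pi/(2\sqrt2)$, then for every $Q\neq0$
\[
\frac2\pi\arcsin\Big(1-\frac\pi{2\sqrt2\,g}\Big)\,\frac{M_\infty(Q)}g\ \le\ M(Q)\ \le\ \frac{M_\infty(Q)}g .
\]
Moreover, $c|Q|^{1/2}\le M_\infty(Q)\le C|Q|^{1/2}$.
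\end{theorem}

\begin{proof}
If $J=0$, the energy after dilation by $L$ is $L\|\nabla f\|_2^2+\|b\|_2^2/(2g^2L)$. Minimizing over $L$ gives the upper bound.

Conversely, take any configuration of charge $Q$. Put $\sigma=\pi/(2\gamma)<1$, $\delta=\arccos(1-\sigma)$ and
\[
\eta(t)=\cos\big(\gamma(1-|t|)\big)\quad\text{for }|t|\ge1-\sigma,\qquad\eta(t)=0\quad\text{otherwise}.
\]
This function satisfies $\eta'^2+\gamma^2\eta^2\le\gamma^2$, and it plays a role similar to that of the superpotential in \cite{ANSW}. Let $F(f)$ equal $0$ on $[0,\delta]$ and $\pi$ on $[\pi-\delta,\pi]$, and let it be linear in between. We define a new configuration by
\[
\check z_1=\cos\frac{F(f)}2\,\frac{z_1}{|z_1|},\qquad \check z_2=\sin\frac{F(f)}2\,\frac{z_2}{|z_2|},\qquad \check a=a+(1-\eta)v .
\]
It belongs to $\mathcal C$, since $\check u$ is a Lipschitz function of $u$ and $\check w\le{\rm const}\cdot w$. Where $|\check t|<1$ we have $\eta=0$ and $\check v=\eta v=0$, so $\check J=\check\Omega=0$. By \eqref{curls}, $\check b=G_\eta$.

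Write $\eta=h+k$, where $h$ is supported in $t<0$ and $k$ in $t>0$. Then $\check w\check b=G_h$ and $(1-\check w)\check b=G_k$. Applying \eqref{link} to both configurations gives $-4\pi^2\check Q=H(G_h,G_k)=-4\pi^2Q$.

By \eqref{G}, $\|\check b\|_2^2\le2g^2(E_4+E_M)$. Therefore
\[
M_\infty(Q)\le\frac{\pi}{\pi-2\delta}\,2g\sqrt{E_2(E_4+E_M)}\le\frac{\pi}{\pi-2\delta}\,gE .
\]
As $1-2\delta/\pi=(2/\pi)\arcsin(1-\sigma)$, this is the lower bound. The last statement follows from Theorem \ref{T1} by letting $g\to\infty$.
\end{proof}

In particular, $M(Q)=g^{-1}M_\infty(Q)\,[1-O(g^{-1/2})]$, uniformly in the charge.

\section{Conclusions}

We have established the topological energy bound of the Faddeev-Skyrme-Maxwell model, with the optimal dependence on the charge and on both couplings. The gauge field does not destroy the topological protection of the Hopfions. It offers a cheaper way to carry a large charge, in the form of two linked fluxes separated by a superconducting layer, and as a result the energy falls below any multiple of $|Q|^{3/4}$. We have also shown that gauged Hopfions exist as global minimizers for infinitely many charges at every coupling. The flux quantization observed numerically in \cite{SZ,SS} holds for all finite energy solutions, with an exponentially small error.

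Several questions remain open. We have not proved that every sector contains a minimizer. In particular, Theorem \ref{T2} does not cover $Q=2$, and it covers $Q=1$ only for $\mu=0$ and $g\le1/10$. The minimizers are obtained in a Sobolev class, and we make no claim about their smoothness or axial symmetry. The constants in Theorem \ref{T1} have not been optimized.

A natural next step is to solve the perfect conductor problem which defines $M_\infty(Q)$, since it should describe the shape of the strongly coupled solitons. It would also be interesting to know whether the square root law survives for the vacuum $\phi_\infty=(1,0,0)$ considered in \cite{SS}, and for electrically charged Hopfions.

\end{document}
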